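\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Eth}{E_{\rm th}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{Stable spectra of doubly heavy tetraquarks beyond the diquark--antidiquark picture at large $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by the observation of $T_{cc}$, we study the bound spectrum of $QQ'\bar q\bar q'$ tetraquarks in the four-body quark model with linear confinement, color-Coulomb and spin-spin forces, and full color mixing. For a large number of colors $N$, we prove that every level, up to the threshold, lies between two corresponding levels of a local two-meson Hamiltonian built from the meson wave functions. For heavy-quark masses of order $N$, this fixes all tetraquark masses with error $O(N^{-2})$. It also shows that the $k$th level becomes stable at the heavy reduced mass $\lambda_kN+O(1)$, with $\lambda_k$ defined by a two-body problem. The P waves of the diquark--antidiquark picture need a much larger mass, $2\Delta_\infty N^2/\alpha^2+O(N)$, where $\Delta_\infty$ is the static meson P--S splitting and $\alpha$ is the Coulomb strength. The lower bounds require large $N$ and give no numerical verdict at $N=3$.
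\end{abstract}
\maketitle

\section{Introduction}

The LHCb collaboration has found the doubly charmed tetraquark $T_{cc}^+$ a fraction of an MeV below the $D^{*+}D^0$ threshold \cite{LHCb}. Lattice QCD finds its $bb\bar u\bar d$ partner bound, by about 75 MeV in a recent calculation \cite{HM}. One would like to know which other doubly heavy (DH) tetraquarks are stable against decay into two mesons.

Song and Jia \cite{SJ} addressed this with a Regge relation and mass scaling for a heavy diquark and a light antidiquark. Of their 1S and 1P states, only the nonstrange $bb$ ground state lies below threshold. Their $T_{cc}$ is about 120 MeV too heavy, and they point to color mixing and two-meson channels as possible causes. A recent string-model calculation, also with a single color configuration, binds $bb\bar u\bar s$ as well \cite{Nef}. Stability thus depends on effects that the diquark picture omits. Variational calculations can include these effects, but cannot exclude a shallow level. That requires a lower bound which is exact at the threshold.

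We derive such a bound, together with a matching upper bound, for every level of the four-body Hamiltonian at large $N$ (Theorem~\ref{main}). The result covers confinement, hyperfine splitting and unequal masses, and so applies to all flavor patterns of Ref.~\cite{SJ}. No diquark or adiabatic approximation is made. We then find the heavy mass at which the P waves of Ref.~\cite{SJ} become stable (Theorem~\ref{pwave}).

Binding at large mass ratio goes back to Ref.~\cite{ART} and underlies the mass estimates of Refs.~\cite{KR,EQ,BHM}. The closest earlier work is that of Allaman et al.\ \cite{AENRS} on the pure Coulomb problem at large $N$. In the Born--Oppenheimer approximation they found antisymmetric-color and symmetric-color tetraquarks for mass ratios of order $N$, and a dominant compact diquark for ratios beyond $N^2$. They argued, under an assumption on the excited spectrum, that smaller ratios do not bind. The scale $N$ and the two types of state are their findings. Czarnecki, Leng and Voloshin \cite{CLV} had instead proposed the scale $N^{3/2}$, and we use their color basis. Our two-meson potential is of Heitler--London type \cite{HL}, and its quark-model form was studied at Born order by Barnes et al.\ \cite{BBDS}. What we add is the proof that this potential controls the entire bound spectrum, including confinement and spin, with the errors stated above.

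\section{Method for the Four-Body Spectrum}

Let $1,2$ be the quarks and $3,4$ the antiquarks, with $m_1,m_2\ge\max(m_3,m_4)$. We write $M=m_1m_2/(m_1+m_2)$ and choose units with $\max(m_3,m_4)=2$, so that $M\ge1$. Omitting rest masses, the Hamiltonian on color singlets is
\begin{equation}\label{H}
H=T+\sum_{i<j}c_{ij}v_{ij},\qquad
c_{ij}=-\frac{2N}{N^2-1}\,t_i^at_j^a,\qquad
v_{ij}=v(r_{ij})+\frac{\mathbf s_i\cdot\mathbf s_j}{m_im_j}\,u(r_{ij}).
\end{equation}
Here $T$ is the internal nonrelativistic kinetic energy, $t_i^a$ are the color generators, and $v(r)=\sigma r-\alpha/r$ with $\sigma,\alpha\ge0$ not both zero. The smeared contact term $u$ is bounded and $O(r^{-2})$ at infinity. With this normalization the meson masses do not depend on $N$. The constants $c$, $C$ and $K$ below depend only on $\sigma,\alpha,u,m_3,m_4$, unless stated otherwise.

The total quark spin $S$ is conserved. A \emph{sector} has fixed $S$ and, if desired, fixed orbital angular momentum $L$, parity and permutation symmetry. Let $\Eth$ be the lowest energy of two mesons with total spin $S$. A level is called \emph{stable} if it lies below $\Eth$.

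The singlet space is spanned by $|A\rangle=|(13)_1(24)_1\rangle$ and $|B\rangle=|(14)_1(23)_1\rangle$, with $\langle A|B\rangle=1/N$. One has $c_{13}|A\rangle=c_{24}|A\rangle=|A\rangle$, while the other four $c_{ij}$ have zero mean in $|A\rangle$. The analogous relations hold for $|B\rangle$. Color neutrality gives $\sum_{j\ne i}c_{ij}=1$. Hence $\langle A|c_{ij}|B\rangle$ equals $1/N$ for a quark--antiquark pair and $-1/N$ for the pairs $12$ and $34$. For $\Psi=\psi_A|A\rangle+\psi_B|B\rangle$ we obtain the exact identity
\begin{equation}\label{form}
\langle\Psi,(H-\Eth)\Psi\rangle=q_A[\psi_A]+q_B[\psi_B]+\frac2N\,{\rm Re}\,q_X(\psi_A,\psi_B),
\end{equation}
where $q_Y$ is the quadratic form of $H_Y-\Eth$ and
\begin{gather}
H_A=T+v_{13}+v_{24},\qquad H_B=T+v_{14}+v_{23},\qquad H_X=H_A+D_A=H_B+D_B,\nonumber\\
D_A=v_{14}+v_{23}-v_{12}-v_{34},\qquad D_B=v_{13}+v_{24}-v_{12}-v_{34}.
\end{gather}
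The linear part of $H_X$ is nonnegative and at most twice that of either $H_A$ or $H_B$ (Appendix A). The form (\ref{form}) is therefore closed and bounded below for $N\ge3$.

\subsection{Two-Meson Hamiltonian}

Let $\Phi_A$ be the product of the ground-state wave functions of the mesons $(13)$ and $(24)$, and let $\epsilon_A$ be the sum of their energies. Both are matrices in spin space, since each meson can be pseudoscalar or vector. Let $\mathbf R_A$ run from the center of mass of $(24)$ to that of $(13)$, and let $M_A$ be the reduced mass of the two mesons. Define $\Phi_B,\epsilon_B,\mathbf R_B,M_B$ likewise, with $\mathbf R_B$ running from $(23)$ to $(14)$. Following the projection method of Feshbach \cite{Fesh}, we write
\begin{equation}\label{split}
\psi_A=\Phi_Af(\mathbf R_A)+\chi_A,\qquad \psi_B=\Phi_Bg(\mathbf R_B)+\chi_B,
\end{equation}
where $\chi_A$ is orthogonal to $\Phi_A$ at each $\mathbf R_A$, and similarly for $\chi_B$. Then $q_A[\psi_A]=\cP_A+\cR_A$, with the nonnegative terms
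\begin{equation}
\cP_A=\frac{\|\nabla f\|^2}{2M_A}+\langle f,(\epsilon_A-\Eth)f\rangle,\qquad \cR_A=q_A[\chi_A].
\end{equation}
The same decomposition defines $\cP_B$ and $\cR_B$.

Let $\phi_j$ be the ground state of $p^2/2m_j+v$, and put $\rho_j(\mathbf r)=\phi_j(\mathbf r-\mathbf r_1)\phi_j(\mathbf r-\mathbf r_2)$. With $R=|\mathbf r_1-\mathbf r_2|$, the exchange potential is $W=W_0-\mathbf s_3\cdot\mathbf s_4\,W_1$, where
\begin{align}
W_0(R)&=\int d^3r_3\,d^3r_4\,\rho_3(\mathbf r_3)\rho_4(\mathbf r_4)\,[v(r_{14})+v(r_{23})-v(R)-v(r_{34})],\nonumber\\
W_1(R)&=\frac1{m_3m_4}\int d^3r_3\,d^3r_4\,\rho_3(\mathbf r_3)\rho_4(\mathbf r_4)\,u(r_{34}).\label{W}
\end{align}
It is $O(1/R)$ at the origin and decays exponentially. The two-meson Hamiltonian acts on pairs $F=(f,g)$:
\begin{equation}\label{h}
h(\nu)=\begin{pmatrix}-\dfrac{\nabla^2}{2M_A}+\epsilon_A&0\\0&-\dfrac{\nabla^2}{2M_B}+\epsilon_B\end{pmatrix}+\frac{\cW}{\nu},\qquad
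\cW=\begin{pmatrix}0&W\\W^\dagger&0\end{pmatrix}.
\end{equation}
It has finitely many levels below $\Eth$.

\subsection{Mass Bounds}

In Appendix A we prove that there is a constant $K\ge1$ with
\begin{align}
|q_X(\Phi_Af,\Phi_Bg)-\langle f,Wg\rangle|&\le K\sqrt{\cP_A\cP_B},\label{e1}\\
|q_X(\Phi_Af,\chi_B)|&\le K\sqrt{M\cP_A\cR_B}\qquad(\text{and }A\leftrightarrow B),\label{e2}\\
|q_X(\chi_A,\chi_B)|&\le K\sqrt{M\cR_A\cR_B},\label{e3}\\
|q_X(\chi_A,\chi_B)-\langle\chi_A,\alpha r_{12}^{-1}\chi_B\rangle|&\le K\sqrt{\cR_A\cR_B}.\label{e4}
\end{align}
The right-hand sides contain only energies measured from the threshold, and no term proportional to $\|f\|$ or $\|g\|$ alone. This is what allows us to control arbitrarily shallow levels.

(1) \emph{Levels below two ground-state mesons.} In a given sector, let $E_k$ and $e_k(\nu)$ be the $k$th min-max values of $H$ and $h(\nu)$, replaced by $\Eth$ if they exceed it. If $E_k<\Eth$, the tetraquark mass is $\sum_im_i+E_k$.

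\begin{theorem}\label{main}
Let $N>2K$ and $M\le N^2/4K^2$. In every sector and for every $k$,
\begin{equation}\label{bracket}
e_k\!\left(N-K-\frac{2K^2M}{N}\right)\le E_k\le e_k(N+K).
\end{equation}
The upper bound holds for all $N\ge3$ and all $M$.
\end{theorem}

\noindent\emph{Proof.} Put $\cP=\cP_A+\cP_B$, $\cR=\cR_A+\cR_B$ and $w=\langle F,\cW F\rangle$. Equations (\ref{e1})--(\ref{e3}) and the Schwarz inequality give
\begin{equation}
|2\,{\rm Re}\,q_X(\psi_A,\psi_B)-w|\le K\left(\cP+2\sqrt{M\cP\cR}+\sqrt M\,\cR\right).
\end{equation}
We have $2K\sqrt{M\cP\cR}/N\le\cR/2+2K^2M\cP/N^2$, and $K\sqrt M/N\le1/2$ by hypothesis. The term $\cR$ in Eq.~(\ref{form}) therefore absorbs all errors involving $\chi_A$ and $\chi_B$, leaving
\begin{equation}
\langle\Psi,(H-\Eth)\Psi\rangle\ge\frac{\nu_-\cP+w}{N},\qquad \nu_-=N-K-\frac{2K^2M}N>0.
\end{equation}
Also $\|\Psi\|^2\ge(1-1/N)\|F\|^2\ge(\nu_-/N)\|F\|^2$. For every $E\le\Eth$ it follows that
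\begin{equation}\label{low}
N\langle\Psi,(H-E)\Psi\rangle\ge\nu_-\langle F,(h(\nu_-)-E)F\rangle.
\end{equation}
The linear map $\Psi\mapsto F$ respects the symmetries of the sector. By Eq.~(\ref{low}), it sends any subspace on which $H-E$ is negative injectively onto one on which $h(\nu_-)-E$ is negative. So $H$ has no more levels below $E$ than $h(\nu_-)$ has.

Conversely, take $\chi_A=\chi_B=0$. Equation (\ref{e1}) and $\|\Psi\|^2\le(1+1/N)\|F\|^2$ give the reverse of Eq.~(\ref{low}), with $N+K$ in place of $\nu_-$. So $H$ has at least as many levels below $E$ as $h(N+K)$ has. Since $E\le\Eth$ is arbitrary, Eq.~(\ref{bracket}) follows. $\square$

In particular, only finitely many $E_k$ lie below $\Eth$ in this range, so they are discrete eigenvalues.

(2) \emph{1P wave.} For this case we take $m_1=m_2$, $m_3=m_4$ and $\sigma>0$. We omit the spin-spin terms that involve a heavy quark, and keep the one between the antiquarks.

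Put $\mathbf x=\mathbf r_1-\mathbf r_2$, $\mathbf a=\mathbf r_3-\mathbf r_1$ and $\mathbf b=\mathbf r_4-\mathbf r_2$. The map
\begin{equation}
Z:(\mathbf x,\mathbf a,\mathbf b)\mapsto(\mathbf x,-\mathbf b,-\mathbf a)
\end{equation}
reverses the vector joining the heavy pair to the light pair, and preserves the internal vector of each pair. It commutes with $H_A$, $H_B$ and $H_X$. The 1P states of Ref.~\cite{SJ} are $Z$-odd, whereas two ground-state mesons are $Z$-even.

Because $\nabla^2v>0$ for $r>0$, the first meson excitation is 1P rather than 2S \cite{BGM}. Let $\Delta$ be its excitation energy, so that $\Delta=\Delta_\infty+O(1/M)$ with $\Delta_\infty$ the static value. The lowest $Z$-odd internal states of $H_A$ have energy $\Eth+\Delta$. They are
\begin{equation}\label{PhiP}
\Phi^n(\mathbf a,\mathbf b)=\frac{\phi_P^n(\mathbf a)\phi_S(\mathbf b)+\phi_S(\mathbf a)\phi_P^n(\mathbf b)}{\sqrt2},\qquad n=1,2,3,
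\end{equation}
where $\phi_S$ and $\phi_P^n$ are real meson eigenfunctions.

\begin{theorem}\label{pwave}
(a) Theorem~\ref{main} holds in the $Z$-odd sector, with threshold $\Eth+\Delta$ and with $h(\nu)$ built from the states (\ref{PhiP}).

(b) Let $N$ be large and $\alpha>0$, and set
\begin{equation}\label{MP}
M_P=\frac{2\Delta_\infty N^2}{\alpha^2}.
\end{equation}
The $Z$-odd spectrum lies at or above $\Eth$ if $M\le M_P-CN$, and extends below $\Eth$ if $M\ge M_P+CN$. If $\alpha=0$, it lies at or above $\Eth$ for every $M$.
\end{theorem}

\noindent\emph{Proof.} (a) Appendix A uses only the decay and mass dependence of the retained internal states, and the gap above them within the sector. The states (\ref{PhiP}) have these properties. The potential $W$ is now the matrix defined by Eq.~(\ref{Wgen}).

(b) Measure energies from $\Eth$. Every $Z$-odd $\psi_A$ satisfies
\begin{equation}
q_A[\psi_A]\ge\Delta\|\psi_A\|^2+\frac{\|\nabla_{R_A}\psi_A\|^2}{2M_A},\qquad M_A=M+\frac{m_3}2.
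\end{equation}
It has no ground-state component, so Eq.~(\ref{e4}) applies to the whole of $\psi_A$ and $\psi_B$. Hence
\begin{equation}
\langle\Psi,(H-\Eth)\Psi\rangle\ge\sum_{Y=A,B}\left[\Big(1-\frac KN\Big)q_Y[\psi_Y]-\frac\alpha N\langle\psi_Y,r_{12}^{-1}\psi_Y\rangle\right].
\end{equation}
At fixed internal meson coordinates, each bracket is bounded below by a hydrogen problem in $\mathbf R_Y$. It is at least
\begin{equation}
\left[\Big(1-\frac KN\Big)\Delta-\frac{M_A\alpha^2}{2N(N-K)}\right]\|\psi_Y\|^2,
\end{equation}
which is nonnegative if $M_A\alpha^2\le2\Delta(N-K)^2$. For $M\le N$ this condition holds at large $N$ because $\Delta\ge c$. For $M\ge N$ we have $\Delta=\Delta_\infty+O(1/N)$, so it holds up to $M_P-CN$. For $\alpha=0$ it always holds.

For the converse, take
\begin{equation}
\psi_A=\Phi^1(\mathbf a,\mathbf b)f(\mathbf x),\qquad
\psi_B=-\Phi^1(\mathbf a+\mathbf x,\mathbf b-\mathbf x)f(\mathbf x),
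\end{equation}
with $f\propto e^{-\kappa x}$ normalized and $\kappa=2\Delta_\infty N/\alpha$. This state has the permutation symmetry of the P waves of Ref.~\cite{SJ}. The mixed kinetic terms average to zero, so $q_A=q_B=\Delta+\kappa^2/2M$. The overlap of the two internal functions is at least $1-Cx^2$, so $\langle\psi_A,r_{12}^{-1}\psi_B\rangle\le-\kappa+C/\kappa$. For $M\ge M_P$, Eq.~(\ref{e4}) then gives
\begin{equation}
\langle\Psi,(H-\Eth)\Psi\rangle\le2\Delta_\infty\Big(\frac{M_P}M-1\Big)+\frac CN.
\end{equation}
This is negative once $M-M_P$ exceeds a sufficiently large multiple of $N$. $\square$

\subsection{Spin-Dependent Mass}

We now restore all spin-spin terms. The heavy--light hyperfine splitting enters Eq.~(\ref{h}) through the meson energies $\epsilon_{A,B}$, and the light--light force enters through $W_1$. No mass-scaling relation is needed.

For $m_3=m_4$, antisymmetry under $3\leftrightarrow4$ imposes $g=-\eta f$, where $\eta$ exchanges the spins and flavors of the antiquarks. The potential acting on $f$ is then $-\eta W/\nu$. For identical heavy quarks, antisymmetry also requires their spin exchange to equal $(-1)^L\eta$. Table~\ref{tab} lists the four possibilities. The matrix $\epsilon_A$ couples rows of the same flavor and the same $S$.

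\begin{table}[h]
\caption{Exchange potentials for $m_3=m_4$. The symbols $[\,]$ and $\{\}$ denote antisymmetric and symmetric flavor, and $j$ is the light spin. The color of the heavy pair at $R\to0$ is given in $N=3$ notation. The last column is for identical heavy quarks and $L=0$.}\label{tab}
\begin{tabular}{ccccc}
\hline\hline
Flavor & $j$ & Color & $-\eta W$ & $J^P$\\ \hline
$[\bar q\bar q]$ & 0 & $\bar3$ & $-(W_0+\frac34W_1)$ & $1^+$\\
$\{\bar q\bar q\}$ & 1 & $\bar3$ & $-(W_0-\frac14W_1)$ & $0^+,1^+,2^+$\\
$[\bar q\bar q]$ & 1 & $6$ & $+(W_0-\frac14W_1)$ & $1^+$\\
$\{\bar q\bar q\}$ & 0 & $6$ & $+(W_0+\frac34W_1)$ & $0^+$\\
\hline\hline
\end{tabular}
\end{table}

\section{Results and Discussions}

Fix the ratio $m_1/m_2$ and a sector. The diagonal matrix
\[
\delta=\lim_{M\to\infty}M\,{\rm diag}(\epsilon_A-\Eth,\ \epsilon_B-\Eth)\ge0
\]
records the threshold splittings. We exclude accidental degeneracy: thresholds that agree at order $1/M$ are assumed to agree exactly. Theorems~\ref{main} and \ref{pwave} do not need this assumption. Define
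\begin{equation}\label{hhat}
\hat h(\lambda)=-\tfrac12\nabla^2+\delta+\lambda\cW .
\end{equation}
Let $\hat e_k(\lambda)$ be its $k$th negative eigenvalue, or zero if there is none. Let $\lambda_k$ be the supremum of the $\lambda\ge0$ for which $\hat e_k(\lambda)=0$. Hardy's inequality and $|W|\le C/R^2$ show that $\lambda_1>0$.

\begin{corollary}\label{cor}
(a) If $\lambda_k<\infty$, there is a constant $C_k$, independent of $N$ and $M$, such that for large $N$ the $k$th level is stable for $M\ge\lambda_kN+C_k$ and is not stable for $M\le\lambda_kN-C_k$.

(b) If $M/N$ stays in a compact subset of $(0,\infty)$, then uniformly in $k$
\begin{equation}\label{mass}
E_k=\Eth+\frac1M\,\hat e_k\!\Big(\frac MN\Big)+O(N^{-2}).
\end{equation}
\end{corollary}

\noindent\emph{Proof.} In this proof constants may also depend on $m_1/m_2$. The diagonal part of $M(h(\nu)-\Eth)$ lies between $(1\pm C/M)(-\frac12\nabla^2+\delta)$. For $M=O(N)$, both arguments in Eq.~(\ref{bracket}) are $N+O(1)$. Hence, for $M\ge2C$, the quantity $M(E_k-\Eth)$ lies between two numbers of the form
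\[
(1\pm C/M)\,\hat e_k(\lambda),\qquad \lambda=\frac{M+O(1)}{N+O(1)}.
\]
Comparing $\lambda$ with $\lambda_k$ gives (a). The existence half uses only the upper bound, so it extends to all larger $M$. For $M<2C$, Hardy's inequality shows that $h(\nu)$ has no level below $\Eth$ at large $\nu$. Part (b) follows because $\hat e_k$ is locally Lipschitz in $\lambda$, uniformly in $k$, since $\cW$ is form-bounded by the Laplacian with arbitrarily small relative bound. $\square$

We make the following remarks.

(i) Corollary~\ref{cor} gives the full list of stable states. For a given flavor content, let $\lambda'<\lambda''$ be the two smallest distinct critical values among all sectors. For $\lambda'N+C<M<\lambda''N-C$, the multiplets with critical value $\lambda'$ are stable and every other state is unstable, however much color mixing it contains. This is the precise counterpart of the pattern found in Ref.~\cite{SJ}. Identifying the first multiplet requires solving Eq.~(\ref{hhat}). At $N=3$, the Born-order potentials of Ref.~\cite{BBDS} bind only the isoscalar $BB^*$ channel.

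(ii) Sextet configurations cannot be dropped. Take $m_3=m_4$ and $u\ge0$, so that $W_1\ge0$. The function $W_0$ is positive at small $R$, through the term $\alpha/R$ or, if $\alpha=0$, through the triangle inequality. Appendix B shows that
\begin{equation}\label{vol}
\int d^3R\,W_0(R)<0
\end{equation}
for every Cornell potential. Both isoscalar rows of Table~\ref{tab} are therefore attractive on an open set of $R$. Trial functions supported there show that each row produces arbitrarily many stable levels as $M/N$ grows, in every allowed partial wave. The symmetric-color states of Ref.~\cite{AENRS} thus survive confinement and hyperfine splitting.

(iii) The P waves of the diquark picture are not the first excitations to become stable. By (ii), excitations with any fixed $L$ between the two mesons become stable at $M=O(N)$. By Theorem~\ref{pwave}, the $Z$-odd levels then lie at $\Eth+\Delta-O(1/N)$ or higher, and they reach $\Eth$ only at the mass (\ref{MP}). That theorem also shows that for $\alpha>0$ the range $M=O(N^2)$ in Theorem~\ref{main} is the natural limit of a description by two ground-state mesons.

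(iv) For $\sigma=u=0$, Corollary~\ref{cor} recovers the linear scaling of Ref.~\cite{AENRS}, and not the $N^{3/2}$ law of Ref.~\cite{CLV}.

\section{Summary and Remarks}

We have bounded every stable level of the DH tetraquark from above and below, in a four-body model with confinement, spin-spin forces and dynamical color. At large $N$ the spectrum is governed by the meson energies and by two radial functions, $W_0$ and $W_1$. Equation (\ref{mass}) gives the masses, and Corollary~\ref{cor}(a) gives the heavy mass at which each level appears. The P waves of the diquark--antidiquark picture obey the different law (\ref{MP}).

Three limitations should be kept in mind. We have not evaluated $K$ or the $\lambda_k$ numerically, and the lower bounds need $N>2K$. At $N=3$ only the upper bound in Theorem~\ref{main} is established, so we do not decide the fate of the physical $bb\bar u\bar s$ or $bc\bar u\bar d$ states. Finally, the model is nonrelativistic and has no tensor, spin-orbit or pion-exchange forces. Including them would open some decays that conservation of $S$ forbids here.

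\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

We prove Eqs.~(\ref{e1})--(\ref{e4}). A bar denotes $\bar r=1+|\mathbf r|$.

\emph{Meson estimates.} The meson Hamiltonians depend analytically on the inverse heavy mass, which ranges over a compact interval. Their ground states are simple and isolated. Analytic perturbation theory and the Combes--Thomas decay estimates \cite{RS} therefore give a uniform gap. For a meson with antiquark $j$, wave function $\phi$ and energy $e$, they also give, for each fixed $n$,
\begin{equation}\label{mes}
\|\bar r^{\,n}\phi\|+\|\bar r^{\,n}\nabla\phi\|\le C,\qquad
\|\bar r^{\,n}(\phi-\phi_j)\|+|e-e_j|\le C/M,
\end{equation}
where $e_j$ is the static energy. Hence $0\le\epsilon_A-\Eth\le C/M$. Since $M\le M_A\le2M$,
\begin{equation}\label{slow}
\|\nabla f\|^2\le4M\cP_A,\qquad \|(\epsilon_A-\Eth)f\|^2\le C\cP_A/M.
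\end{equation}
The gap gives $\cR_A\ge c\|\chi_A\|^2$, and the hydrogen bound gives $H_A\ge T/2+\sigma(r_{13}+r_{24})-C$. Together they yield
\begin{equation}\label{coer}
\langle\chi_A,[1+T+\sigma(r_{13}+r_{24})]\chi_A\rangle\le C\cR_A.
\end{equation}
All these statements have counterparts for $B$.

\emph{Coordinates.} Besides $\mathbf x,\mathbf a,\mathbf b$, we use the internal coordinates $\mathbf a'=\mathbf a+\mathbf x$ and $\mathbf b'=\mathbf b-\mathbf x$ of channel $B$. Then $\mathbf R_{A,B}=\mathbf x+\boldsymbol\zeta_{A,B}$, where
\begin{equation}
\boldsymbol\zeta_A=\frac{m_3\mathbf a}{m_1+m_3}-\frac{m_4\mathbf b}{m_2+m_4},\qquad
\boldsymbol\zeta_B=\frac{m_4\mathbf b'}{m_1+m_4}-\frac{m_3\mathbf a'}{m_2+m_3}.
\end{equation}
The coefficients are $O(1/M)$, and the changes of variables used below have unit Jacobian.

The linear part of $D_A$ is $\sigma\ell$, with
\[
\ell=|\mathbf x-\mathbf b|+|\mathbf x+\mathbf a|-|\mathbf x|-|\mathbf x+\mathbf a-\mathbf b|.
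\]
This is a mixed second difference of $|\mathbf x|$, whose Hessian has norm $1/|\mathbf x|$. That fact and the triangle inequality give
\begin{equation}\label{ell}
|\ell|\le ab\int_0^1\!\!\int_0^1\frac{ds\,dt}{|\mathbf x+s\mathbf a-t\mathbf b|},\qquad |\ell|\le2\min(a,b).
\end{equation}
By the second bound, the linear part $\sigma(a+b+\ell)$ of $H_X$ lies between $0$ and $2\sigma(a+b)$. By symmetry it is also at most $2\sigma(a'+b')$.

\emph{Two consequences of Hardy's inequality.} Recall that $\|f/|\mathbf x-\mathbf y|\|\le2\|\nabla f\|$ for every $\mathbf y$. Let $D_\infty$ be $D_A$ without the spin-spin terms that involve a heavy quark. Let $D$ stand for $D_A$, $D_\infty$ or $M(D_A-D_\infty)$. At fixed $\mathbf a,\mathbf b$, each nonlinear term of $D$ is bounded by $C/|\mathbf x-\mathbf y|$ for some $\mathbf y$. By Eq.~(\ref{ell}), the linear part is bounded by $Cab$ times an average of such functions. Thus, for any weight $\omega(\mathbf a,\mathbf b)$ and any shift $\boldsymbol\zeta(\mathbf a,\mathbf b)$,
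\begin{equation}\label{H1}
\|D\,\omega f(\mathbf x+\boldsymbol\zeta)\|\le C\|\bar a\bar b\,\omega\|\,\|\nabla f\|.
\end{equation}
Next, $x\le a+a'$ implies $1\le\bar a\bar a'/x$. For any function $G$, and any $\omega'$ and $\boldsymbol\zeta'$ depending on $\mathbf a',\mathbf b'$, it follows that
\begin{equation}\label{H2}
|\langle G,\omega'g(\mathbf x+\boldsymbol\zeta')\rangle|\le2\|\bar aG\|\,\|\bar a'\omega'\|\,\|\nabla g\|.
\end{equation}

\emph{Proof of Eqs.~(\ref{e3}) and (\ref{e4}).} The kinetic, linear and bounded terms of $q_X(\chi_A,\chi_B)$ are at most $C\sqrt{\cR_A\cR_B}$. This follows from Eq.~(\ref{coer}), the bound on the linear part of $H_X$, and the Schwarz inequality. For the Coulomb terms, Hardy's inequality gives
\[
\|\chi/r_{ij}\|^2\le8\mu_{ij}\langle\chi,T\chi\rangle,
\]
where $\mu_{ij}$ is the reduced mass of the pair. We have $\mu_{ij}\le2$ for every pair except $\mu_{12}=M$. Both estimates follow.

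\emph{Proof of Eq.~(\ref{e2}).} Since $\Phi_A$ is an internal eigenstate of $H_A$, any $\psi$ satisfies
\begin{equation}\label{three}
q_X(\Phi_Af,\psi)=\frac{\langle\Phi_A\nabla f,\nabla_x\psi\rangle}{2M_A}
+\langle\Phi_A(\epsilon_A-\Eth)f,\psi\rangle+\langle D_A\Phi_Af,\psi\rangle,
\end{equation}
where $\nabla_x$ is taken at fixed $\mathbf a,\mathbf b$. Put $\psi=\chi_B$. Since $-\nabla_x^2/2M_A\le T$, Eqs.~(\ref{slow}) and (\ref{coer}) bound the first two terms by $C\sqrt{\cP_A\cR_B}$. By Eq.~(\ref{H1}), the third is at most $C\|\nabla f\|\|\chi_B\|\le C\sqrt{M\cP_A\cR_B}$.

\emph{Proof of Eq.~(\ref{e1}).} Put $\psi=\Phi_Bg$ in Eq.~(\ref{three}). By Eq.~(\ref{slow}), an error $CM^{-1}\|\nabla f\|\|\nabla g\|$ is at most $C\sqrt{\cP_A\cP_B}$. We call such errors admissible.

The first term of Eq.~(\ref{three}) is admissible. We use the Schwarz inequality when $\nabla_x$ acts on $g$, and Eq.~(\ref{H2}) when it acts on $\Phi_B$. The second term is at most $C\|(\epsilon_A-\Eth)f\|\|\nabla g\|$ by Eq.~(\ref{H2}), and hence at most $C\sqrt{\cP_A\cP_B}$. In the third term we make three replacements.

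First, replace $D_A$ by $D_\infty$, and $\Phi_{A,B}$ by their static limits $\Phi^\infty_{A,B}$. The error is admissible by Eqs.~(\ref{mes}), (\ref{H1}) and (\ref{H2}).

Second, replace $g(\mathbf R_B)$ by $g(\mathbf x)$. The translation bound $\|g(\cdot+\boldsymbol\zeta)-g\|\le|\boldsymbol\zeta|\,\|\nabla g\|$ gives
\[
\|\Phi^\infty_B[g(\mathbf R_B)-g(\mathbf x)]\|\le CM^{-1}\|\nabla g\|.
\]
By Eq.~(\ref{H1}), the error is admissible.

Third, replace $f(\mathbf R_A)$ by $f(\mathbf x)$. The same translation bound gives
\[
\|\bar a^2\Phi^\infty_A[f(\mathbf R_A)-f(\mathbf x)]\|\le CM^{-1}\|\nabla f\|.
\]
Equation (\ref{ell}) gives $|D_\infty|\le C(a+1/a'+1/b'+1/x+1/r_{34})$. Multiplying the first three terms by $\bar a\bar a'/x\ge1$, we find
\begin{equation}
\frac{|D_\infty|}{\bar a^2}\le C\left[\frac{\bar a'}{x}\Big(1+\frac1{a'}+\frac1{b'}\Big)+\frac1{|\mathbf x-\mathbf a'+\mathbf b'|}\right].
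\end{equation}
Hardy's inequality in $\mathbf x$, $\mathbf a'$ and $\mathbf b'$, together with Eq.~(\ref{mes}), now yields $\|\bar a^{-2}D_\infty\Phi^\infty_Bg(\mathbf x)\|\le C\|\nabla g\|$. So this error is admissible too.

What remains is $\langle f,Wg\rangle$, with
\begin{equation}\label{Wgen}
W(\mathbf x)=\int d^3a\,d^3b\;\Phi_A^\infty(\mathbf a,\mathbf b)^\dagger\,D_\infty\,\Phi_B^\infty(\mathbf a+\mathbf x,\mathbf b-\mathbf x).
\end{equation}
For ground-state mesons this is Eq.~(\ref{W}). $\square$

\section*{Appendix B}
\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}

We prove Eq.~(\ref{vol}). Let $\varphi(\mathbf p)$ be the unitary Fourier transform of $\phi_3=\phi_4$. For real functions $F$ and $G$ of momentum, with a prime denoting evaluation at $\mathbf p'$,
\begin{equation}\label{vp}
\langle F,vG\rangle=\int d^3p\,d^3p'\left[\frac{\sigma\,(F-F')(G-G')}{2\pi^2|\mathbf p-\mathbf p'|^4}-\frac{\alpha\,FG'}{2\pi^2|\mathbf p-\mathbf p'|^2}\right].
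\end{equation}
Replacing $\varphi$ by $|\varphi|$ does not raise the energy. Since the ground state is unique, $\varphi\ge0$.

In $\int d^3R\,W_0$, the four wave functions form the ring $1$--$3$--$2$--$4$--$1$. The terms $v(r_{14})$ and $v(r_{23})$ sit on links of the ring, while $v(r_{12})$ and $v(r_{34})$ sit on its diagonals. The convolution theorem gives
\begin{equation}
\int d^3R\,W_0=2(2\pi)^3\left[\langle\varphi^3,v\varphi\rangle-\langle\varphi^2,v\varphi^2\rangle\right].
\end{equation}
Inserting Eq.~(\ref{vp}) and symmetrizing in $\mathbf p$ and $\mathbf p'$, we obtain
\begin{equation}
\int d^3R\,W_0=-4\pi\int d^3p\,d^3p'\left[\frac{\alpha}{|\mathbf p-\mathbf p'|^2}+\frac{2\sigma}{|\mathbf p-\mathbf p'|^4}\right]\varphi\varphi'(\varphi-\varphi')^2<0 .
\end{equation}
For $\sigma=0$ this is, up to sign, the familiar exchange constant of two excitons \cite{KK}.

\end{document}
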